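\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\check Q}
\newcommand{\cP}{\check P}
\newcommand{\crho}{\check\rho}
\newcommand{\ac}{A_\circ}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\Park}{Park}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\Ver}{Vert}
\DeclareMathOperator{\sw}{sw}

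\begin{document}

\title{On the rational zeta map in types $B$, $C$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a root system of type $B_n$, $C_n$ or $D_n$ with coroot lattice $\Q$ and Coxeter number $h$. Sulzgruber and Thiel described the zeta map on the finite torus $\Q/(h+1)\Q$ by means of labelled lattice paths. We replace $h+1$ by an arbitrary positive integer $p$ coprime to $h$. A single sorting rule sends labelled paths in an $n\times\frac{p-1}2$ rectangle to labelled rational Shi tableaux, and we prove that it is a bijection. This settles the injectivity conjecture of Sulzgruber for all classical root systems. For every Weyl group we also give a dinv statistic on the finite torus and, when $p=mh+1$, a formula for the inverse of the zeta map.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The zeta map in type \emph{A}}
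The zeta map of Haglund and Loehr~\cite{HL} is a bijection between two kinds of labelled Dyck paths. It turns the statistic dinv into area, and so connects two formulas for the Hilbert series of the diagonal harmonics of $\mathfrak S_n$. It is the case $p=n+1$ of a family of maps indexed by the positive integers $p$ coprime to $n$, see~\cite{ALW,GMV}. Bijectivity for general $p$ was proved by Thomas and Williams~\cite{TW} for paths, and by McCammond, Thomas and Williams~\cite{MTW} for labelled paths.

\subsection{The rational zeta map in other types}
Let $\Phi$ be an irreducible crystallographic root system with Weyl group $W$, coroot lattice $\Q$ and Coxeter number $h$. For $p=mh+1$, Thiel~\cite{Thi} constructed a $W$-equivariant bijection $\zeta$ from the finite torus $\Q/p\Q$ to the non-nesting parking functions of Rhoades~\cite{Rho}. Sulzgruber and Thiel~\cite{ST} realised this map on lattice paths in types $B_n$, $C_n$ and $D_n$ when $m=1$. They asked for an extension to all $m$, for an explicit inverse, and for a uniform dinv statistic~\cite[Problems~7.1--7.3]{ST}.

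Thiel's map is bijective because each region of the extended Shi arrangement has a unique minimal alcove. This argument is not available for general $p$. Sulzgruber~\cite{Sul} introduced \emph{rational Shi tableaux} as substitutes for the dominant regions. He conjectured that a dominant $p$-stable element of the affine Weyl group is determined by its tableau~\cite[Conjecture~2.13]{Sul}, and proved this in type $A$. Our main result covers the other infinite families. The terms in it are defined in Sections~\ref{sec:defs} and~\ref{sec:BCD}.

\begin{theorem}\label{thm:main}
Let $\Phi$ be of type $B_n$, $C_n$ or $D_n$, and let $p$ be a positive integer coprime to $h$.
\begin{enumerate}
\item[(i)] A dominant $p$-stable element of the affine Weyl group is determined by its rational Shi tableau.
\item[(ii)] The zeta map $\zeta:\Q/p\Q\to\Park_p(\Phi)$ is a $W$-equivariant bijection. On vertically labelled paths in an $n\times\frac{p-1}2$ rectangle it is given by the sorting rule of Definition~\ref{def:zeta}.
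\item[(iii)] The zeta map takes $\dinv$ to $\area$ and $\dinv'$ to $\area'$.
\end{enumerate}
\end{theorem}

For $p=mh+1$ this is the map of~\cite{Thi}, so $p=h+1$ is the case treated in~\cite{ST}. The main work lies in part~(i) for types $B_n$ and $D_n$. A tableau of type $C_n$ unfolds to a tableau of type $A_{2n-1}$, to which known methods apply. In type $D_n$ the unfolded array lacks a diagonal, and the abacus behind it has two pairs of coinciding runners. We deal with this by comparing two abaci at the first place where they differ.

Our formula for dinv (Proposition~\ref{prop:dinv}) holds for all Weyl groups and all $p$, and our formula for $\zeta^{-1}$ (Proposition~\ref{prop:inverse}) holds for all Weyl groups when $p=mh+1$. Both follow quickly from known results. In type $C_n$ we invert $\zeta$ explicitly for every $p$. We do not prove Sulzgruber's conjecture in types $F_4$, $E_6$, $E_7$ and $E_8$.

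\subsection{Outline}
Section~\ref{sec:defs} contains everything that is independent of the type. Section~\ref{sec:BCD} introduces the lattice paths and the sorting rule. Injectivity is proved for type $C_n$ in Section~\ref{sec:C}, for type $D_n$ in Section~\ref{sec:D} and for type $B_n$ in Section~\ref{sec:B}. Section~\ref{sec:open} lists what remains open.

\section{Definitions and Preliminaries}\label{sec:defs}

Throughout, $p$ is a positive integer coprime to $h$, and we write
\[
p=mh+r,\qquad m\geq0,\quad 0<r<h.
\]
The remainder of an integer $x$ modulo $h$ is denoted by $\overline x\in\{0,\dots,h-1\}$. Congruences are modulo $h$ unless stated otherwise. We set $[n]=\{1,\dots,n\}$ and $[\pm n]=[n]\cup-[n]$. For a statement $S$, we let $\chi(S)$ be $1$ if $S$ holds and $0$ otherwise.

\subsection{Root systems and alcoves}
We refer to~\cite{Hum} for standard facts. Let $\Phi$ have rank $n$, simple roots $\Delta$, positive roots $\Phi^+$, highest root $\tilde\alpha$ and coweight lattice $\cP$. We abbreviate $\langle x,\alpha\rangle$ to $x_\alpha$, and define $\crho\in\cP$ by $\crho_\alpha=\hgt\alpha$. The affine Weyl group $\widetilde W=W\ltimes\Q$ acts simply transitively on the alcoves, and $\ac$ denotes the fundamental alcove. For $A\subseteq\Phi$, let $W_A$ be the group generated by the reflections in the roots of $A$.

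A \emph{centre} is a point $y\in\cP$ such that $y_\alpha\not\equiv0$ for all $\alpha\in\Phi$. The only point of $\cP$ in $h\ac$ is $\crho$. Therefore $\tilde w\mapsto h\,\tilde w(\crho/h)$ is a bijection from $\widetilde W$ to the set of centres, and a centre is determined by the integers $\floor{y_\alpha/h}$. A centre is \emph{dominant} if $y_\alpha>0$ for all $\alpha\in\Phi^+$.

An element $\tilde w$ is \emph{$p$-stable} if it has no inversion of height $p$, see~\cite{GMV,Thi}. The affine root $\tilde w^{-1}(\alpha+k\delta)$ has height $y_\alpha+kh$, where $y$ is the centre of $\tilde w$. Thus the condition reads
\begin{equation}\label{eq:stable}
y_\alpha+kh=p\quad\Longrightarrow\quad k>0,\ \text{ or }\ k=0\text{ and }\alpha\in\Phi^+.
\end{equation}
We call such centres \emph{stable}. If $y$ is dominant and $w\in W$, then $wy$ is stable if and only if $y$ is stable and $wA(y)\subseteq\Phi^+$, where
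\[
A(y)=\{\alpha\in\Phi^+:y_\alpha=p\}.
\]

\subsection{The finite torus}
Every prime factor of the index $[\cP:\Q]$ divides $h$. Hence we may identify the finite torus $T=\Q/p\Q$ with $\cP/p\cP$. For $\lambda\in p\overline{\ac}$, let $J(\lambda)$ consist of the roots $\alpha\in\Delta$ with $\lambda_\alpha=0$, together with $-\tilde\alpha$ if $\lambda_{\tilde\alpha}=p$. The next proposition restates Thiel's Anderson map~\cite{Thi} in terms of centres.

\begin{proposition}\label{prop:anderson}
\textup{(i)} For $\lambda\in\cP$ and $u\in W$ the point $u(p\crho-h\lambda)$ is a centre. It is stable if and only if $\lambda\in p\overline{\ac}$ and $uJ(\lambda)\subseteq\Phi^+$.

\textup{(ii)} The map $\A(y)=-h^{-1}y$, where $h$ is inverted modulo $p$, is a bijection from the stable centres to $T$. It sends $u(p\crho-h\lambda)$ to $u\lambda$.
\end{proposition}

\begin{proof}
Put $z=p\crho-h\lambda$. Then $z_\alpha\equiv p\hgt\alpha\not\equiv0$. The roots of height congruent to $1$ are those in $\Delta\cup\{-\tilde\alpha\}$. So $z_\alpha+kh=p$ holds exactly when $\alpha\in\Delta$ and $k=\lambda_\alpha$, or $\alpha=-\tilde\alpha$ and $k=p-\lambda_{\tilde\alpha}$. This proves~(i).

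By simple transitivity, each centre equals $u(p\crho-h\lambda)$ for a unique pair $(u,\lambda)\in W\times\Q$. The simplex $p\overline{\ac}$ is a fundamental domain for $W\ltimes p\Q$. Hence $\Q\cap p\overline{\ac}$ is a system of representatives for the $W$-orbits of $T$, and the class of $\lambda$ has stabiliser $W_{J(\lambda)}$, compare~\cite[Lemma~7.4.1]{Hai}. As $J(\lambda)$ is a simple system for this group, each coset $uW_{J(\lambda)}$ contains exactly one element that maps $J(\lambda)$ into $\Phi^+$. Now (ii) follows from~(i).
\end{proof}

If $\tilde w$ and $\tilde w_p$ have centres $y$ and $p\crho$, then $\A(y)=-\tilde w\tilde w_p^{-1}(0)$. This is the formula used in~\cite{Thi,ST}.

\subsection{Rational Shi tableaux}
For $x\in\Z$ let
\[
f(x)=\#\{k\geq1:0<x-kh<p\}.
\]
Then $f(x)=0$ for $x\leq0$, while for $x>0$ we have
\begin{equation}\label{eq:f}
f(x)=\begin{cases}
\min(\floor{x/h},m+1)&\text{if }0<\overline x<r,\\
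\min(\floor{x/h},m)&\text{if }\overline x\geq r.
\end{cases}
\end{equation}

\begin{definition}[\cite{Sul}]
The \emph{rational Shi tableau} of a dominant stable centre $y$ is the array $t(y)=(f(y_\alpha))_{\alpha\in\Phi^+}$. The set of these arrays is denoted by $\Tab_p(\Phi)$.
\end{definition}

In other words, among the hyperplanes perpendicular to $\alpha$ that separate $\tilde w\ac$ from $\ac$, the entry $t_\alpha$ counts those that correspond to inversions of $\tilde w$ of height less than $p$.

\subsection{The uniform zeta map}
Given $x\in T$, write $\A^{-1}(x)=wy$ with $w\in W$ and $y$ dominant, and set
\[
\zeta(x)=(w,t(y)).
\]
Suppose that $y\mapsto t(y)$ is injective on dominant stable centres. Then we may write $A(t)$ for $A(y)$. We define the set of \emph{rational non-nesting parking functions} as the $W$-set
\[
\Park_p(\Phi)=\bigsqcup_{t\in\Tab_p(\Phi)}W/W_{A(t)}.
\]
Its elements are represented by the pairs $(w,t)$ with $wA(t)\subseteq\Phi^+$.

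\begin{proposition}\label{prop:equivariant}
If $y\mapsto t(y)$ is injective, then $\zeta:T\to\Park_p(\Phi)$ is a $W$-equivariant bijection.
\end{proposition}

\begin{proof}
For $\lambda\in\Q\cap p\overline{\ac}$ write $p\crho-h\lambda=\tau y$ with $\tau\in W$ and $y$ dominant. By the proof of Proposition~\ref{prop:anderson}, we have $J(\lambda)=\tau A(y)$, and $\lambda\mapsto y$ is a bijection onto the dominant stable centres. So the points $\A(y)=\tau^{-1}\lambda$ represent the orbits of $T$, and $\A(y)$ has stabiliser $W_{A(y)}$. Thus $(w,t(y))\mapsto w\A(y)$ is an equivariant bijection $\Park_p(\Phi)\to T$. It is inverse to $\zeta$ because $\A(wy)=w\A(y)$.
\end{proof}

\subsection{The Fu{\ss}--Catalan case}\label{sec:fuss}
Let $p=mh+1$ with $m\geq1$. Then $t_\alpha=\min(\floor{y_\alpha/h},m)$, so the tableau records the dominant region of the $m$-Shi arrangement that contains $y/h$. The $p$-stable elements correspond to the minimal alcoves of the regions~\cite{Thi}. Hence $y\mapsto t(y)$ is injective, and $\zeta$ is the zeta map of~\cite{Thi}. For $m=1$ the tableau is the indicator function of an order filter of the root poset, and $A(t)$ is the antichain of its minimal elements, as in~\cite{ST}.

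We use two results of Athanasiadis~\cite[Section~3]{Ath}. First, $\Tab_p(\Phi)$ consists of all maps $t:\Phi^+\to\{0,\dots,m\}$ such that
\[
\min(m,t_\alpha+t_\beta)\leq t_{\alpha+\beta}\leq t_\alpha+t_\beta+1\qquad\text{whenever }\alpha,\beta,\alpha+\beta\in\Phi^+.
\]
Secondly, the points $x$ of the minimal alcove of the region $t$ satisfy $\floor{x_\alpha}=k_\alpha$, where
\[
k_\alpha=\max\{t_{\beta_1}+\dots+t_{\beta_j}:\alpha=\beta_1+\dots+\beta_j,\ \beta_i\in\Phi^+\}.
\]

\begin{proposition}\label{prop:inverse}
For $p=mh+1$ and every $\Phi$ we have
\[
\zeta^{-1}(w,t)=m\,w\Big(\crho+\sum_{\alpha\in\Phi^+}k_\alpha\alpha^\vee\Big)+p\cP.
\]
\end{proposition}

\begin{proof}
If two alcoves share a facet in the hyperplane $x_\alpha=k$, then their centres satisfy $y_\alpha=kh\mp1$ and differ by $\alpha^\vee$. Following a gallery from $\ac$ gives $y=\crho+\sum_{\alpha\in\Phi^+}\floor{y_\alpha/h}\alpha^\vee$ for every centre $y$. Finally, $-h^{-1}\equiv m$ modulo $p$.
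\end{proof}

\subsection{The statistics area and dinv}
Let $p$ be arbitrary again. For $x\in T$ with $\A^{-1}(x)=wy$ and $t=t(y)$ as above, put
\begin{align*}
\area(\zeta(x))&=\frac{n(p-1)}2-\sum_{\alpha\in\Phi^+}t_\alpha,\\
\area'(\zeta(x))&=\area(\zeta(x))-\#\{\alpha\in\Phi^+:y_\alpha<p,\ w\alpha\notin\Phi^+\}.
\end{align*}
For $p=h+1$ these are the statistics of~\cite{ST}. On the side of the torus we use the finite set
\[
\mathcal H=\{(\alpha,j)\in\Phi\times\Z:p(\hgt\alpha-1)<jh<p\hgt\alpha\}.
\]
For $\lambda\in\cP\cap p\overline{\ac}$ and $u\in W$ with $uJ(\lambda)\subseteq\Phi^+$, define
\begin{align*}
\dinv(\lambda)&=\frac{n(p-1)}2-\#\{(\alpha,j)\in\mathcal H:\lambda_\alpha<j\},\\
\dinv'(u,\lambda)&=\dinv(\lambda)-\#\{(\alpha,j)\in\mathcal H:\lambda_\alpha=j,\ u\alpha\notin\Phi^+\}.
\end{align*}
The idea of reading dinv as a count of hyperplanes comes from the type $A$ work in~\cite{Arm,GMV}.

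\begin{proposition}\label{prop:dinv}
For every $\Phi$ and $p$ we have $\dinv(\lambda)=\area(\zeta(u\lambda))$ and $\dinv'(u,\lambda)=\area'(\zeta(u\lambda))$. If $p=mh+1$ and $\mu=\lambda-m\crho$, then
\[
\dinv(\lambda)=\sum_{\alpha\in\Phi^+}\max\big(0,\min(m+\mu_\alpha,\,m+1-\mu_\alpha)\big).
\]
\end{proposition}

\begin{proof}
Let $z=p\crho-h\lambda$, so that $uz=wy$. Then $\sum_{\alpha\in\Phi^+}t_\alpha=\sum_{\alpha\in\Phi}f(z_\alpha)$. Moreover $0<z_\alpha-kh<p$ holds if and only if $(\alpha,\lambda_\alpha+k)\in\mathcal H$. The pairs with $k\geq1$ give the first identity, and the pairs with $k=0$ then give the second.

If $p=mh+1$, then $n(p-1)/2=m|\Phi^+|$ and $z_\alpha=\hgt\alpha-h\mu_\alpha$. For $\alpha\in\Phi^+$ it follows that $f(|z_\alpha|)$ equals $\min(m,-\mu_\alpha)$ if $\mu_\alpha\leq0$, and $\min(m,\mu_\alpha-1)$ otherwise.
\end{proof}

In type $A$ the last formula is the statistic of Loehr~\cite{Loe}. For $p=h+1$ it says that $\dinv(\lambda)$ is the number of positive roots with $\lambda_\alpha-\hgt\alpha\in\{0,1\}$.

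\section{Types \emph{B}, \emph{C} and \emph{D}}\label{sec:BCD}

\subsection{The root systems}
In all three types the roots $e_j\pm e_i$ with $i<j$ are positive, and the roots $e_{i+1}-e_i$ are simple. The remaining data are as follows.
\[
\begin{array}{c|c|c|c|c|c}
&\text{further positive roots}&\text{further simple root}&\tilde\alpha&h&\crho_i\\\hline
B_n&e_i&e_1&e_{n-1}+e_n&2n&i\\
C_n&2e_i&2e_1&2e_n&2n&i-\frac12\\
D_n&\text{none}&e_1+e_2&e_{n-1}+e_n&2n-2&i-1
\end{array}
\]
We allow $n\geq2$ in types $B_n$ and $C_n$, and $n\geq3$ in type $D_n$. Put $e_{-i}=-e_i$ and $y_{-i}=-y_i$. The group $W$ consists of the signed permutations, with an even number of sign changes in type $D_n$, and acts by $ue_i=e_{u(i)}$. Since $h$ is even, both $p$ and $r$ are odd.

\subsection{The finite torus}
We have $\Q\subseteq\Z^n\subseteq\cP$, and so $T=(\Z/p\Z)^n$. By a \emph{path} we mean a word $\pi$ with $n$ North steps $N$ and $(p-1)/2$ East steps $E$. In type $D_n$ an initial East step carries a sign. Let $\lambda_i$ be the number of East steps before the $i$-th North step, with $\lambda_1$ negated if $\pi$ begins with $E^-$.

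\begin{definition}
A \emph{vertically labelled path} is a pair $(\pi,u)$ with $u\in W$ such that $u(i)<u(i+1)$ whenever $\lambda_i=\lambda_{i+1}$. In types $B_n$ and $C_n$ we also require $u(1)>0$ if $\lambda_1=0$. In type $D_n$ we also require $-u(1)<u(2)$ if $-\lambda_1=\lambda_2$. The set of these pairs is denoted by $\Ver_p(\Phi)$.
\end{definition}

The vectors $\lambda$ are exactly the weakly dominant integer points of the cube $[-\frac{p-1}2,\frac{p-1}2]^n$. They satisfy $\lambda_{\tilde\alpha}<p$, and the conditions on $u$ say that $uJ(\lambda)\subseteq\Phi^+$. The integer points of the cube form a $W$-invariant system of representatives for $T$. Hence $\psi(\pi,u)=u\lambda$ is a bijection $\Ver_p(\Phi)\to T$.

For $p=h+1$ and type $C_n$ this is the model of~\cite{ST}. In types $B_n$ and $D_n$ the paths of~\cite{ST} encode representatives in $\Q$ instead. Working in $\Z^n$ removes the need to distinguish parities.

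\subsection{The level vector and the diagonal reading word}
In analogy with the levels of~\cite{ALW}, we call $z=p\crho-h\lambda$ the \emph{level vector} of $\pi$. As $z$ is a centre, the numbers $|z_i|$ are distinct.

\begin{definition}\label{def:zeta}
Sort the rows of $\pi$ so that $|z_{i_1}|<\dots<|z_{i_n}|$. Let $\epsilon_j$ be the sign of $z_{i_j}$, except that $\epsilon_1=\epsilon_2\cdots\epsilon_n$ in type $D_n$. Put $y_j=\epsilon_jz_{i_j}$. The \emph{diagonal reading word} and the \emph{tableau} of $(\pi,u)$ are
\[
d(\pi,u)=[\epsilon_1u(i_1),\dots,\epsilon_nu(i_n)]\qquad\text{and}\qquad\zeta(\pi)=(f(y_\alpha))_{\alpha\in\Phi^+}.
\]
\end{definition}

\begin{proposition}\label{prop:paths}
The map $\pi\mapsto y$ is a bijection from paths to dominant stable centres. For all $(\pi,u)\in\Ver_p(\Phi)$ we have $\zeta(\psi(\pi,u))=(d(\pi,u),\zeta(\pi))$.
\end{proposition}

\begin{proof}
The centre $y$ is dominant, and $z=\tau y$ with $\tau=[\epsilon_1i_1,\dots,\epsilon_ni_n]\in W$. Proposition~\ref{prop:anderson} gives $\A^{-1}(u\lambda)=uz=u\tau y$, and $u\tau=d(\pi,u)$. Both paths and dominant stable centres index the $W$-orbits of $T$, and $\pi$ and $y$ index the same orbit.
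\end{proof}

\begin{example}
In type $D_5$ with $p=3$ we have $h=8$. Here $f(x)=1$ if $x>8$ and $\overline x\in\{1,2\}$, and $f(x)=0$ otherwise. There are seven paths.
\[
\begin{array}{l|l|l|l}
\pi&z&y&\text{roots with }t_\alpha=1\\\hline
NNNNNE&(0,3,6,9,12)&(0,3,6,9,12)&e_3+e_2,\ e_4\pm e_1,\ e_5-e_2,\ e_5+e_3\\
NNNNEN&(0,3,6,9,4)&(0,3,4,6,9)&e_4+e_2,\ e_4+e_3,\ e_5\pm e_1\\
NNNENN&(0,3,6,1,4)&(0,1,3,4,6)&e_5+e_3,\ e_5+e_4\\
NNENNN&(0,3,-2,1,4)&(0,1,2,3,4)&\text{none}\\
NENNNN&(0,-5,-2,1,4)&(0,1,2,4,5)&e_5+e_4\\
E^+NNNNN&(-8,-5,-2,1,4)&(-1,2,4,5,8)&e_4+e_3,\ e_5-e_1,\ e_5+e_2\\
E^-NNNNN&(8,-5,-2,1,4)&(1,2,4,5,8)&e_4+e_3,\ e_5+e_1,\ e_5+e_2
\end{array}
\]
In contrast with Section~\ref{sec:fuss}, the tableaux need not increase along the root poset.
\end{example}

\section{The zeta map of type C}\label{sec:C}

A dominant stable centre of type $C_n$ gives a dominant stable centre $(y_{-n},\dots,y_{-1},y_1,\dots,y_n)$ of type $A_{2n-1}$. Injectivity could therefore be quoted from~\cite{Sul}. We give a direct argument because it also yields the inverse. It applies the inversion method of Ceballos, Denton and Hanusa~\cite{CDH} to a symmetric path.

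\subsection{The sweep map}
Let $\hat\pi$ consist of $\pi$, one East step, and the reverse of $\pi$. This palindrome has $h$ North steps and $p$ East steps. Start at level $p/2$, add $p$ for each North step and subtract $h$ for each East step. The result is a closed walk. Its $h+p$ vertices have distinct levels because $h$ and $p$ are coprime. The reflection $x\mapsto p-x$ maps the walk to itself and reverses its direction. The $i$-th North step of $\pi$ starts at level $z_i$, and its mirror image starts at $-z_i$. So the North steps of $\hat\pi$ start at the levels $y_v$ with $v\in[\pm n]$.

As in~\cite{ALW}, let $\sw(\pi)$ list the steps of $\hat\pi$ by increasing starting level.

\begin{lemma}\label{lem:sweep}
In $\sw(\pi)$ the North step starting at $y_v$ is preceded by exactly $\sum_{\ell\in[\pm n]}f(y_v-y_\ell)$ East steps.
\end{lemma}

\begin{proof}
Let $Y$ and $X$ be the sums of $q^x$ over the starting levels $x$ of the North steps and of the East steps, respectively. Each vertex is entered once and left once, so $Y+X=q^pY+q^{-h}X$. Hence
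\[
X=(1-q^p)\sum_{\ell\in[\pm n]}\sum_{k\geq1}q^{y_\ell+kh}.
\]
The coefficients of the powers below $q^{y_v}$ add up to the number of pairs $(\ell,k)$ with $k\geq1$ and $0<y_v-y_\ell-kh\leq p$. The value $p$ is excluded by~\eqref{eq:stable}.
\end{proof}

\subsection{The zeta map}

\begin{theorem}\label{thm:C}
In type $C_n$ the path $\pi$ is determined by $\zeta(\pi)$.
\end{theorem}

\begin{proof}
Every vector $e_v-e_\ell$ with $\ell\neq v$ is a root. So the tableau determines $\sw(\pi)$ by Lemma~\ref{lem:sweep}. Number the vertices of the walk by increasing level. The $j$-th letter of $\sw(\pi)$ is the step that leaves vertex $j$. By symmetry, the $j$-th letter of the reverse of $\sw(\pi)$ is the step that enters vertex $j$. Steps of the same kind end in the order in which they start. Thus the walk moves from the position of the $i$-th $N$ in $\sw(\pi)$ to the position of the $i$-th $N$ in the reversed word, and likewise for $E$. It begins at the middle vertex $(h+p+1)/2$, and its first $n+(p-1)/2$ steps spell $\pi$.
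\end{proof}

\subsection{The Fu{\ss}--Catalan case}
For $p=mh+1$ the tableau can be compressed to $n$ numbers. Its \emph{$i$-th row} consists of the entries at $2e_i$ and at $e_i\pm e_j$ for $j<i$. Let $a_i$ be the sum of this row.

\begin{proposition}
Let $p=2mn+1$ with $m\geq1$. The row sums of $\zeta(\pi)$ give a bijection from the paths in an $n\times mn$ rectangle to the integer sequences $(a_1,\dots,a_n)$ with
\[
0\leq a_i\leq m(2i-1)\qquad\text{and}\qquad a_{i+1}\geq a_i+\min(m,\lceil a_i/i\rceil).
\]
Moreover $\dinv(\lambda)=mn^2-\sum_ia_i$.
\end{proposition}

\begin{proof}
The tableaux are the arrays $t_\alpha=\min(m,\floor{x_\alpha})$ for generic points $0<x_1<\dots<x_n$. Let $k\in[m]$. If $2x_i<k$, then $t_{2e_i}$ and all sums $t_{e_i+e_j}+t_{e_i-e_j}$ are at most $k-1$. If $2x_i>k$, then $t_{2e_i}\geq k$ and these sums are at least $k-1$. So $t_{2e_i}\geq k$ if and only if $a_i>i(k-1)$, that is, $t_{2e_i}=\min(m,\lceil a_i/i\rceil)$.

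Row $i+1$ records the position of $x_{i+1}$ among the $m(2i+1)$ marks $k/2$ and $k\pm x_j$, where $k\in[m]$ and $j\leq i$. The first $i$ rows determine which marks lie below $x_i$, and there are $a_i+t_{2e_i}$ of these. They also determine the order of the other marks. Indeed, comparing $k\pm x_j$ with $k'\pm x_{j'}$ only involves the integer $|k-k'|<m$, and if a mark $k/2$ exceeds $x_i$, then $t_{2e_j}=\floor{2x_j}$ for all $j\leq i$. So, given the first $i$ rows, there is exactly one possible row $i+1$ for each sum from $a_i+t_{2e_i}$ to $m(2i+1)$. The bijection follows by induction, and the formula for dinv is Proposition~\ref{prop:dinv}.
\end{proof}

For $m=1$ these sequences are the shifted shapes cut out by ballot paths, and we recover the bijection of~\cite{ST}. Without the truncation at $m$ they are the lecture hall partitions of Bousquet-M\'elou and Eriksson~\cite{BME}, who also related them to the affine Weyl group of type $C_n$. A bijection between the dominant regions and paths in the rectangle was given earlier by Kallipoliti and Tzanaki~\cite{KT}.

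\section{The zeta map of type D}\label{sec:D}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:D}
In type $D_n$ with $n\geq3$, two dominant stable centres with the same tableau are equal.
\end{theorem}

We encode a centre by an abacus in Section~\ref{sec:abacus}. Section~\ref{sec:common} shows that, on an initial segment where two abaci with the same tableau are ordered alike, adding $p$ has the same effect on both. Section~\ref{sec:first} examines the first place where the orders differ, and Section~\ref{sec:end} derives a contradiction.

\subsection{The abacus}\label{sec:abacus}
Abaci are a standard tool for affine Weyl groups of classical type, see for example~\cite{HJ}. We need a labelled version. A \emph{runner} is an element $v\in[\pm n]$, and the runners $v$ and $-v$ are \emph{opposite}. The \emph{beads} of $v$ are the pairs $b=(v,k)$ with $k\in\Z$, and we write $b+jh$ for $(v,k+j)$. The bead $(v,k)$ is \emph{black} if $k\geq0$ and \emph{white} otherwise. We call $(v,0)$ the \emph{head} of $v$.

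A dominant stable centre $y$ gives each bead the position
\[
\pos(v,k)=y_v+kh.
\]
We call $v$ \emph{special} if $2y_v\equiv0$. A \emph{successor} of a runner $\ell$ is a runner $\sigma$ with $y_\sigma\equiv y_\ell+p$. Three facts are used throughout.

\begin{enumerate}
\item[(A1)] Every integer is the position of exactly one bead, except that a multiple of $h/2$ is the position of exactly two. These two lie on opposite special runners.
\item[(A2)] At every non-negative multiple of $h/2$ there is a black bead whose runner $v$ has $y_v\leq0$.
\item[(A3)] A successor of $\ell$ differs from $\pm\ell$, and every bead at position $y_\ell+p$ is black.
\end{enumerate}
Here (A1) holds because $y$ is congruent to a signed permutation of $(0,1,\dots,n-1)$, and (A2) follows from (A1). The first part of (A3) holds because $p$ is odd and $h$ is even. The second part is then~\eqref{eq:stable}.

The \emph{window} of a runner $\ell$ is the open interval $(y_\ell,y_\ell+p)$.

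\begin{lemma}\label{lem:window}
Let $\sigma$ be a successor of $\ell$, and let $U=\{w\in[\pm n]:w\neq\pm\ell,\ 0<\overline{y_w-y_\ell}<r\}$.
\begin{enumerate}
\item[(i)] A runner $w\neq\pm\ell$ has exactly $m+\chi(w\in U)-f(y_w-y_\ell)$ black beads in the window of $\ell$.
\item[(ii)] We have $|U|=r-1+\chi(-\sigma\in U)$.
\item[(iii)] If $-\sigma\in U$, then the interval $(y_\ell+p-r/2,\,y_\ell+p)$ contains a multiple of $h/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The window contains $m+\chi(w\in U)$ beads of $w$, and $f(y_w-y_\ell)$ of them are white. This is~(i).

By (A1), the number of beads in $(y_\ell,y_\ell+r)$ is $r-1$ plus the number of multiples of $h$ in $(2y_\ell,2y_\ell+2r)$. These beads lie on distinct runners, none of which is $\ell$. The runner $-\ell$ is among them exactly when $(2y_\ell,2y_\ell+r)$ contains a multiple of $h$. As $2y_\ell+r$ is odd, we get $|U|=r-1+e$, where $e\in\{0,1\}$ counts the multiples of $h$ in $(2y_\ell+r,2y_\ell+2r)$. From $y_{-\sigma}-y_\ell\equiv-2y_\ell-r$ we see that $e=\chi(-\sigma\in U)$, which gives~(ii). Halving the last interval and translating it by $mh$ gives~(iii).
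\end{proof}

The term $\chi(-\sigma\in U)$ has no counterpart in types $A$ and $C$. Because of it, the tableau gives the number of black beads in a window only up to an error of one. Lemma~\ref{lem:link} below removes this ambiguity.

\subsection{Common segments}\label{sec:common}
For the rest of the section, $y$ and $y'$ are dominant stable centres with $t(y)=t(y')$. Positions with respect to $y'$ are denoted by $\pos'$. For all runners $w\neq\pm\ell$,
\begin{equation}\label{eq:same}
y_w-y_\ell\ \text{ and }\ y'_w-y'_\ell\ \text{ have the same sign and the same value under }f.
\end{equation}
If moreover $|y'_w-y'_\ell|<mh$, then~\eqref{eq:f} gives $\floor{(y_w-y_\ell)/h}=\floor{(y'_w-y'_\ell)/h}$. So for $w\neq\pm\ell$,
\begin{equation}\label{eq:near}
|y'_w-y'_\ell|<mh\quad\Longrightarrow\quad\pos\text{ and }\pos'\text{ order the beads of $w$ and $\ell$ alike.}
\end{equation}

\begin{definition}
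A finite set $\cC$ of black beads is a \emph{common segment} if it has the following two properties.
\begin{enumerate}
\item[(a)] If $b\in\cC$ and $c$ is a black bead with $\pos(c)\leq\pos(b)$ or $\pos'(c)\leq\pos'(b)$, then $c\in\cC$.
\item[(b)] For $b,c\in\cC$ we have $\pos(c)\leq\pos(b)$ if and only if $\pos'(c)\leq\pos'(b)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:link}
Let $\cC$ be a common segment, $s\in\cC$ and $\ell$ a runner. Then $\pos(s)=y_\ell+p$ if and only if $\pos'(s)=y'_\ell+p$.
\end{lemma}

\begin{proof}
By symmetry it suffices to rule out that $\pos(s)=y_\ell+p$ and $\pos'(s)\neq y'_\ell+p$. Suppose this happens, and choose a bead $s'$ with $\pos'(s')=y'_\ell+p$. It is black by (A3). If $\pos'(s')<\pos'(s)$, then $s'\in\cC$ and $\pos(s')<\pos(s)$, and we exchange $(y,s)$ with $(y',s')$. So we may assume that
\[
s\in\cC,\qquad\pos(s)=y_\ell+p,\qquad\pos'(s)<\pos'(s')=y'_\ell+p.
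\]
Let $\sigma$ and $\sigma'$ be the runners of $s$ and $s'$. Let $U$ and $U'$ be the sets of Lemma~\ref{lem:window} for $y$ and $y'$.

\smallskip
\emph{Step 1: comparing the windows.}
The head of $\ell$ and all black beads in the $y$-window of $\ell$ belong to $\cC$. By~(b), every black bead in the $y$-window also lies in the $y'$-window. The bead $s$ lies in the $y'$-window but not in the $y$-window. By~\eqref{eq:same} and Lemma~\ref{lem:window}(i) we get $U\subseteq U'$ and $\sigma\in U'\setminus U$. Lemma~\ref{lem:window}(ii) now forces
\begin{equation}\label{eq:U}
U'=U\sqcup\{\sigma\},\qquad-\sigma\notin U,\qquad-\sigma'\in U'.
\end{equation}
By part~(i) again, $s$ is the only black bead outside the runners $\pm\ell$ that lies in the $y'$-window but not in the $y$-window. The black beads of the $y$-window precede $s$ in both orders. Hence
\begin{equation}\label{eq:gap}
\text{no black bead $b$ outside the runners $\pm\ell$ satisfies }\pos'(s)<\pos'(b)<\pos'(s').
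\end{equation}
Taking $b=s+h$ shows that $\pos'(s')-\pos'(s)\leq h$. Since $\sigma\in U'$, this difference is less than $r$.

\smallskip
\emph{Step 2: a special runner between $s$ and $s'$.}
By~\eqref{eq:U} and Lemma~\ref{lem:window}(iii), there is a multiple $M$ of $h/2$ such that
\[
\pos'(s)=M-\xi,\qquad\pos'(s')=M+\xi',\qquad0<\xi'<r/2,\qquad0<\xi+\xi'<r.
\]
As $2M\equiv0$, the runner $-\sigma$ has a bead at the $y'$-position $M+\xi$. If $\xi<\xi'$, then this position lies in $(M-\xi',M+\xi')$, and so $-\sigma\in U'$. This contradicts~\eqref{eq:U}. Thus $\xi\geq\xi'>0$.

Let $c$ be a bead with $\pos'(c)=M$ whose runner $\eta$ satisfies $y'_\eta\leq0$. Both $y'_\eta$ and $y'_{-\eta}$ are congruent to $M$, whereas $y'_\sigma\equiv M-\xi$, $y'_{\sigma'}\equiv M+\xi'$ and $y'_\ell\equiv M+\xi'-r$ are not. Hence $\eta$ differs from $\pm\sigma$, $\pm\sigma'$ and $\pm\ell$. It lies in $U'$, and therefore
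\begin{equation}\label{eq:eta}
\eta\in U.
\end{equation}
By~\eqref{eq:gap} the bead $c$ is white, that is, $M\leq y'_\eta-h$. The beads $s$ and $s'$ are black, so
\begin{equation}\label{eq:negative}
\max(y'_\sigma,y'_{\sigma'})\leq M+\xi'<y'_\eta-h/2\leq-h/2.
\end{equation}
In particular $\sigma'\neq-\sigma$. Also $\sigma'\neq\sigma$, because $0<\xi+\xi'<h$. Finally, $s'$ is the only bead at the $y'$-position $M+\xi'$ by (A1), so $\xi=\xi'$ would give $\sigma'=-\sigma$. Hence $\xi>\xi'$.

\smallskip
\emph{Step 3: the entry at the root $-e_\sigma-e_{\sigma'}$.}
Put $x=-y_\sigma-y_{\sigma'}$ and $x'=-y'_\sigma-y'_{\sigma'}$. Both are positive by~\eqref{eq:negative} and~\eqref{eq:same}. Moreover $\overline{x'}=\xi-\xi'$ lies strictly between $0$ and $r$.

For a runner $w\neq\pm\ell$ let $g(w)=\overline{y_w-y_\sigma}$. Since $y_\sigma\equiv y_\ell+r$, we have
\begin{equation}\label{eq:g}
w\in U\quad\Longleftrightarrow\quad g(w)>h-r.
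\end{equation}
The successor $\sigma'$ does not lie in $U'$. So~\eqref{eq:U} shows that $-\sigma$ and $\sigma'$ are not in $U$, while $-\sigma'$ is. Thus $g(-\sigma)$ and $g(\sigma')$ lie in $[0,h-r]$, and $\overline x=g(-\sigma')>h-r$. As $x\equiv g(-\sigma)-g(\sigma')$, this is possible only if
\[
\overline x=h+g(-\sigma)-g(\sigma')\geq r.
\]
By~\eqref{eq:f} and~\eqref{eq:same} we obtain $f(x')=f(x)\leq m$. Since $0<\overline{x'}<r$, formula~\eqref{eq:f} then gives $\floor{x'/h}\leq m$, that is,
\[
x'\leq mh+\xi-\xi'.
\]

\smallskip
\emph{Step 4: the contradiction.}
By~\eqref{eq:negative}, the numbers $y'_\eta-y'_\sigma$ and $y'_\eta-y'_{\sigma'}$ are positive and less than $x'$. Their remainders are $\xi$ and $h-\xi'$, which both exceed $\xi-\xi'$. So both numbers are less than $mh$. By~\eqref{eq:negative} we also have $|y'_\sigma-y'_{\sigma'}|<x'-h<mh$. Thus~\eqref{eq:near} applies to any two of the runners $\sigma,\sigma',\eta$. The inequalities $\pos'(s)<\pos'(c)<\pos'(s')<\pos'(s+h)$ therefore imply
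\[
\pos(s)<\pos(c)<\pos(s')<\pos(s)+h.
\]
Hence $g(\eta)<g(\sigma')\leq h-r$, which contradicts~\eqref{eq:eta} and~\eqref{eq:g}.
\end{proof}

\subsection{The first difference}\label{Section:first}\label{sec:first}
Assume from now on that $y\neq y'$. Then $\floor{y_\alpha/h}\neq\floor{y'_\alpha/h}$ for some root $\alpha$, so some two black beads are ordered differently by $\pos$ and $\pos'$. The common segments are nested, the empty set is one of them, and none contains both of these beads. Hence there is a largest common segment, which we denote by $\cC$.

\begin{lemma}\label{lem:first}
After exchanging $y$ and $y'$ if necessary, there is a runner $v$ such that
\begin{enumerate}
\item[(i)] $\cC$ is the set of black beads $b$ with $\pos'(b)<y'_v$, and
\item[(ii)] some black bead $b\notin\cC$ outside the runners $\pm v$ satisfies $\pos(b)<y_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the black beads outside $\cC$, let $X$ and $X'$ be the sets of those that minimise $\pos$ and $\pos'$, respectively. If $X=X'$, then $\cC\cup X$ is a larger common segment. So by symmetry we may choose $c\in X\setminus X'$ and $c'\in X'$. Then $\pos(c)\leq\pos(c')$ and $\pos'(c')<\pos'(c)$, so $c$ and $c'$ lie on different runners. We claim that
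\begin{equation}\label{eq:head}
\text{if $b\notin\cC$ is black and $\pos'(b)<\pos'(c)$, then $b$ or $c$ is a head.}
\end{equation}
Otherwise $b-h$ and $c-h$ are black. Then $c-h\in\cC$ because $c\in X$, and $b-h\in\cC$ by~(a). But $\pos(c)\leq\pos(b)$, so these two beads violate~(b).

Suppose first that the runners of $c$ and $c'$ are not opposite. Then $\pos(c)<\pos(c')$ by (A1), and one of the two beads is a head by~\eqref{eq:head}. If $c'$ is the head of $v$, take $b=c$. If $c$ is the head of $v$, exchange $y$ and $y'$ and take $b=c'$.

Now suppose that $c'=(w,k')$ and $c=(-w,k)$. The midpoint of $\pos'(c')$ and $\pos'(c)$ is $M=(k+k')h/2\geq0$. If $y'_w\not\equiv M$, let $b$ be the black bead provided by (A2) at the $y'$-position $M$. If $y'_w\equiv M$, then $\pos'(c)\geq M+h$, and we use the position $M+h/2$ instead. In both cases $b$ lies outside the runners $\pm w$ and $\pos'(c')<\pos'(b)<\pos'(c)$. In particular $b\notin\cC$. If $k\geq1$, then $\pos'(b)>0$, so neither $b$ nor $c$ is a head, contrary to~\eqref{eq:head}. Thus $c$ is a head. We exchange $y$ and $y'$, and take $v=-w$ and this bead $b$.
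\end{proof}

Fix $v$ as in Lemma~\ref{lem:first}. The head of $v$ is not in $\cC$, so every $b\in\cC$ satisfies $\pos(b)<y_v$. Call a black bead $b$ \emph{skipped} if $\pos(b)<y_v$ but $b\notin\cC$. Let $\kappa(\ell)$ be the number of skipped beads of the runner $\ell$, and call $\ell$ skipped if $\kappa(\ell)>0$. The runner $v$ is not skipped, while some runner other than $\pm v$ is.

\begin{lemma}\label{lem:step}
Let $\ell\neq-v$ be a skipped runner, let $s$ be a bead with $\pos(s)=y_\ell+p$, and let $\sigma$ be the runner of $s$. Then $y_\sigma\not\equiv y_v$ and $\kappa(\sigma)\geq\kappa(\ell)$. If $\kappa(\sigma)=\kappa(\ell)$, then $s\in\cC$ and $\pos'(s)=y'_\ell+p$.
\end{lemma}

\begin{proof}
Put $\nu(x)=\#\{k\geq1:x+kh<y_v\}$ and $\nu'(x)=\#\{k\geq1:x+kh<y'_v\}$. We have $y_\ell<y_v$, hence $y'_\ell<y'_v$ by~\eqref{eq:same}. So the head of $\ell$ lies in $\cC$, and $\kappa(\ell)=\nu(y_\ell)-\nu'(y'_\ell)$. By stability, $f(y_v-y_\ell)=\nu(y_\ell)-\nu(y_\ell+p)$, and similarly for $y'$. Thus~\eqref{eq:same} gives
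\begin{equation}\label{eq:kappa}
\kappa(\ell)=\nu(y_\ell+p)-\nu'(y'_\ell+p).
\end{equation}
In particular $y_\ell+p<y_v$. A bead of $v$ at position $y_\ell+p$ would be white, contrary to (A3). So $y_\sigma\not\equiv y_v$.

If $s\in\cC$, then $\pos'(s)=y'_\ell+p$ by Lemma~\ref{lem:link}, and the right hand side of~\eqref{eq:kappa} equals $\kappa(\sigma)$.

Now let $s\notin\cC$. By Lemma~\ref{lem:link}, a bead of $\cC$ at the $y'$-position $y'_\ell+p$ would have the same $y$-position as $s$, which would force $s\in\cC$. So there is no such bead, and therefore $y'_\ell+p\geq y'_v$. Then $\kappa(\ell)=\nu(y_\ell+p)$ by~\eqref{eq:kappa}. The beads $s,s+h,\dots,s+\kappa(\ell)h$ are all skipped, so $\kappa(\sigma)>\kappa(\ell)$.
\end{proof}

\subsection{The zeta map}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We keep the assumption $y\neq y'$ and the notation above. Given a skipped runner $\ell$, form a \emph{chain} $\ell=\ell_0,\ell_1,\ell_2,\dots$ by passing repeatedly to a successor with respect to $y$, and stop on reaching $-v$. By Lemma~\ref{lem:step}, all its members are skipped, $\kappa$ weakly increases along it, and
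\begin{equation}\label{eq:avoid}
y_{\ell_i}\equiv y_\ell+ip\not\equiv y_v\qquad\text{for every member $\ell_i$ with }i\geq1.
\end{equation}
Since $p$ is coprime to $h$, the chain has to stop. At least one chain has positive length, so $-v$ is skipped and $-y_v\not\equiv y_v$. Thus $-v$ is the only runner in its residue class. The length of the chain of $\ell$ is therefore the number $j(\ell)\in\{0,\dots,h-1\}$ defined by
\[
y_\ell+j(\ell)p\equiv-y_v.
\]

\smallskip
\emph{Step 1: we have $\kappa(-v)=1$.}
The bead $(-v,k)$ is skipped exactly when $k\geq0$ and
\begin{equation}\label{eq:k}
y'_v\leq kh/2<y_v.
\end{equation}
Take such a $k$ and put $M=kh/2$. By (A2) there is a black bead at the $y$-position $M$. Since $\pos(-v,k)<M<y_v$ and $(-v,k)\notin\cC$, this bead is skipped. Let $\eta$ be its runner. From $2y_\eta\equiv0$ we get $y_\eta+(h-j(\eta))p\equiv y_v$. By~\eqref{eq:avoid} this requires $h-j(\eta)>j(\eta)$, that is, $j(\eta)<h/2$. Replacing $k$ by $k+1$ would change $j(\eta)$ by $h/2$, because $p$ is odd. So $(-v,k)$ and $(-v,k+1)$ are never both skipped, and $\kappa(-v)=1$. We keep $k$, $M$ and $\eta$ for the unique skipped bead of $-v$.

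\smallskip
\emph{Step 2: all skipped runners move by the same amount.}
By Step~1, $\kappa$ equals $1$ along every chain. By Lemma~\ref{lem:step}, for each step $\ell_{i-1},\ell_i$ of a chain the runner $\ell_i$ has a bead $s$ with
\begin{equation}\label{eq:s}
s\in\cC,\qquad\pos(s)=y_{\ell_{i-1}}+p,\qquad\pos'(s)=y'_{\ell_{i-1}}+p.
\end{equation}
Hence $y'_\ell-y_\ell$ is constant along chains. For every skipped runner $\ell$ it equals
\[
\theta=y'_{-v}-y_{-v}=y_v-y'_v.
\]
The last step of a chain shows that $-v$ has a bead in $\cC$. So $k\geq1$, and neither $k-1$ nor $k+1$ satisfies~\eqref{eq:k}. This gives $(-v,k-1)\in\cC$ and $M-h/2<y'_v\leq M<y_v\leq M+h/2$. In particular
\begin{equation}\label{eq:theta}
0<\theta<h.
\end{equation}

\smallskip
\emph{Step 3: no member $\ell_i$ of a chain with $i\geq1$ is special for $y$ or for $y'$.}
Otherwise, for one of the two centres, the bead $s$ in~\eqref{eq:s} shares its position with a bead of $-\ell_i$. That bead is black by (A3), so it lies in $\cC$ and shares its position with $s$ for both centres. Then $y'_{\ell_i}-y_{\ell_i}=y'_{-\ell_i}-y_{-\ell_i}$, that is, $\theta=-\theta$. This contradicts~\eqref{eq:theta}.

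\smallskip
\emph{Step 4: a skipped runner that is special for $y'$.}
By (A2), choose a black bead $b$ with $\pos'(b)=M$ whose runner $\eta'$ has $y'_{\eta'}\leq0$. As $M>0$, the bead $b-h$ is black too. We have
\[
\pos'(b-h)=M-h\leq2M-y'_v-h=\pos'(-v,k-1).
\]
So $b-h\in\cC$, and~(b) gives $\pos(b)\leq\pos(-v,k)<y_v$. On the other hand $\pos'(b)\geq y'_v$, so $b\notin\cC$. Thus $\eta'$ is skipped.

\smallskip
\emph{Step 5: comparing the chains of $\eta$ and $\eta'$.}
If $j(\eta')>j(\eta)$, then the member of the chain of $\eta'$ with index $j(\eta')-j(\eta)$ has its $y$-coordinate congruent to $y_\eta\equiv M$. It is special for $y$, contrary to Step~3. By Step~2 we also have $y'_\ell+j(\ell)p\equiv-y'_v$ for every skipped $\ell$. So if $j(\eta)>j(\eta')$, then in the same way the chain of $\eta$ has a member of positive index that is special for $y'$. Hence $j(\eta)=j(\eta')$, and
\[
y_{\eta'}\equiv y_\eta\equiv M\equiv y'_{\eta'}.
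\]
Thus $h$ divides $\theta$, which contradicts~\eqref{eq:theta}. We conclude that $y=y'$.
\end{proof}

\section{The zeta map of type B}\label{sec:B}

As in~\cite{ST}, type $B_n$ is reduced to type $D_{n+1}$. Both root systems have Coxeter number $2n$.

\begin{theorem}\label{thm:B}
In type $B_n$, two dominant stable centres with the same tableau are equal.
\end{theorem}

\begin{proof}
Let $y\in\cP=\Z^n$ be a dominant stable centre, and put $\hat y=(0,y_1,\dots,y_n)$. The positive roots of $D_{n+1}$ take the values $y_j\pm y_i$ with $i<j$ and $y_j\pm0$ on $\hat y$. These are the values of the positive roots of $B_n$ on $y$, with the short roots counted twice. So $\hat y$ is a dominant stable centre of type $D_{n+1}$, and $t(\hat y)$ arises from $t(y)$ by repeating the entries at the short roots. By Theorem~\ref{thm:D}, the tableau $t(y)$ determines $\hat y$, and hence $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
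Part~(i) follows from Theorems~\ref{thm:C}, \ref{thm:D} and~\ref{thm:B}, where in type $C_n$ we identify paths with dominant stable centres by Proposition~\ref{prop:paths}. Part~(ii) then follows from Propositions~\ref{prop:equivariant} and~\ref{prop:paths}. Part~(iii) is Proposition~\ref{prop:dinv}.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{problem}[The exceptional types]
Sulzgruber's conjecture holds in every type when $p\equiv1$, by Section~\ref{sec:fuss}. It also holds when $p\equiv-1$. In that case the tableau records a region of the $(m+1)$-Shi arrangement, and the dominant $p$-stable elements correspond to the maximal alcoves of the bounded dominant regions~\cite{AT}. This covers type $G_2$. By~\cite{Sul} and Theorem~\ref{thm:main}, the remaining cases are $F_4$, $E_6$, $E_7$ and $E_8$ with $p\not\equiv\pm1$. Our proof relies on the abacus and does not reach them. Is there a uniform argument?
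\end{problem}

\begin{problem}[The image and the inverse]
For $p\not\equiv\pm1$ we know no description of $\Tab_p(\Phi)$ by conditions on the entries, like the one in Section~\ref{sec:fuss}. For these $p$ our proof in types $B_n$ and $D_n$ is also indirect. Find such a description, and a direct inversion procedure like the one in Theorem~\ref{thm:C}.
\end{problem}

\begin{thebibliography}{MTW}

\bibitem[Arm]{Arm} D.~Armstrong, \emph{Hyperplane arrangements and diagonal harmonics}, J. Comb. 4 (2013).

\bibitem[ALW]{ALW} D.~Armstrong, N.~A. Loehr and G.~S. Warrington, \emph{Sweep maps: a continuous family of sorting algorithms}, Adv. Math. 284 (2015).

\bibitem[Ath]{Ath} C.~A. Athanasiadis, \emph{On a refinement of the generalized Catalan numbers for Weyl groups}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem[AT]{AT} C.~A. Athanasiadis and E.~Tzanaki, \emph{On the enumeration of positive cells in generalized cluster complexes and Catalan hyperplane arrangements}, J. Algebraic Combin. 23 (2006).

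\bibitem[BME]{BME} M.~Bousquet-M\'elou and K.~Eriksson, \emph{Lecture hall partitions}, Ramanujan J. 1 (1997).

\bibitem[CDH]{CDH} C.~Ceballos, T.~Denton and C.~R.~H. Hanusa, \emph{Combinatorics of the zeta map on rational Dyck paths}, J. Combin. Theory Ser. A 141 (2016).

\bibitem[GMV]{GMV} E.~Gorsky, M.~Mazin and M.~Vazirani, \emph{Affine permutations and rational slope parking functions}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[HL]{HL} J.~Haglund and N.~Loehr, \emph{A conjectured combinatorial formula for the Hilbert series for diagonal harmonics}, Discrete Math. 298 (2005).

\bibitem[Hai]{Hai} M.~Haiman, \emph{Conjectures on the quotient ring by diagonal invariants}, J. Algebraic Combin. 3 (1994).

\bibitem[HJ]{HJ} C.~R.~H. Hanusa and B.~C. Jones, \emph{Abacus models for parabolic quotients of affine Weyl groups}, J. Algebra 361 (2012).

\bibitem[Hum]{Hum} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

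\bibitem[KT]{KT} M.~Kallipoliti and E.~Tzanaki, \emph{Bijections between generalized Catalan families of types $A$ and $C$}, arXiv:1610.03959.

\bibitem[Loe]{Loe} N.~A. Loehr, \emph{Conjectured statistics for the higher $q,t$-Catalan sequences}, Electron. J. Combin. 12 (2005).

\bibitem[MTW]{MTW} J.~McCammond, H.~Thomas and N.~Williams, \emph{Fixed points of parking functions}, arXiv:1901.02906.

\bibitem[Rho]{Rho} B.~Rhoades, \emph{Parking structures: Fuss analogs}, J. Algebraic Combin. 40 (2014).

\bibitem[Sul]{Sul} R.~Sulzgruber, \emph{Rational Shi tableaux and the skew length statistic}, arXiv:1512.04320.

\bibitem[ST]{ST} R.~Sulzgruber and M.~Thiel, \emph{On parking functions and the zeta map in types $B$, $C$ and $D$}, Electron. J. Combin. 25 (2018), P1.8. Numbering as in arXiv:1609.03128.

\bibitem[Thi]{Thi} M.~Thiel, \emph{From Anderson to zeta}, Adv. in Appl. Math. 81 (2016).

\bibitem[TW]{TW} H.~Thomas and N.~Williams, \emph{Sweeping up zeta}, Selecta Math. 24 (2018).

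\end{thebibliography}

\end{document}
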